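\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{{\sf P}}
\newcommand{\EE}{{\sf E}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Horton laws and self-similar side branching\\ for level set trees of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the level set tree of fractional Brownian motion obeys Horton's law and has self-similar side branching for every Hurst index $H\in(0,1)$. The path may be sampled at integer times, or its short excursions may be discarded. In both cases the Horton ratios converge, as the order grows, to the same constant $R=R(H)>2$, and the Tokunaga indices converge to limits $T_k$ that depend only on the difference $k$ of the orders. The Horton--Strahler orders themselves converge to an intrinsic ordering of the infinite tree, for which this self-similarity is exact. The sequence $T_k$ grows at the exponential rate $c=R^H$. This relation disproves, for every $H\ne1/2$, the explicit law conjectured by Zaliapin and Kovchegov in 2011. The proof uses no Markov or branching property.
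\end{abstract}

\section{Introduction and motivation}

The Horton--Strahler order ranks the branches of a tree by the number of prunings needed to remove them. In river networks and many other branching systems, the number $N_r$ of branches of order $r$ decays geometrically \cite{Horton}. The mean number $T_{ij}$ of order-$i$ tributaries on an order-$j$ branch depends only on $j-i$, and grows geometrically with it \cite{Tok}. These are the Horton and Tokunaga laws. A basic problem of the theory, surveyed in \cite{KZ20}, is to identify the random mechanisms that produce them.

Both laws hold for critical binary Galton--Watson trees \cite{Shreve,BWW} and for level set trees of symmetric random walks \cite{ZK}, with Horton ratio $4$ and $T_{i(i+k)}=2^{k-1}$. For Kingman's coalescent, and equivalently for white noise, a Horton law in the root sense is proved in \cite{KZ17}. Khanfir \cite{Kh} constructed a continuum analogue of the Horton--Strahler order for the Brownian and stable trees. In all these models, independence turns pruning into a closed recursion. No such recursion is available for a signal with correlated increments.

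The standard example of such a signal is fractional Brownian motion. Zaliapin and Kovchegov \cite[Conjecture~1]{ZK} proposed that its tree is self-similar, with
\begin{equation}\label{conj}
T_{i(i+k)}=(2H+1)^{k-1},\qquad N_r/N_{r+1}=2+H+\sqrt{H^2+2}.
\end{equation}
They left open the sense in which these quantities are to be defined for an infinite tree. To our knowledge, no form of Horton's law has been established for any $H\ne1/2$.

This paper settles the conjecture. For every $H$, the Horton ratios and the Tokunaga indices have limits at high orders, and these limits are the same for two different ways of making the tree finite (Theorem~\ref{T1}). They are the exact statistics of an intrinsic ordering of the infinite tree (Theorem~\ref{T2}). The Horton exponent $R$ and the growth rate $c$ of the side branching satisfy $c=R^H$ (Theorem~\ref{T3}). Consequently, \eqref{conj} is false whenever $H\ne1/2$.

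The proof compares two orderings of the same path and shows that pruning erases the difference between them. Three ideas are borrowed from other subjects. We show that the optimal constants in a two-sided comparison coincide, as Gwynne and Miller \cite{GM} did for the Liouville quantum gravity metric. We improve these constants by making local modifications at many scales and counting the results, in the manner of Kesten's pattern theorem \cite{Kes} and of van den Berg and Kesten \cite{BK}. The relation $c=R^H$ rests on Molchan's persistence exponent \cite{Mol}, and reflects the fact that the record set has dimension $H$ \cite{ABMP,BCSW}.

The paper is organized as follows. Section~\ref{trees} describes the level set tree, and Sect.~\ref{ss} defines its branching statistics. The results are stated in Sect.~\ref{main} and proved in Sect.~\ref{proofs}. Section~\ref{disc} discusses what remains open.

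\section{Trees on continuous functions}\label{trees}

Throughout, $X=(X_t)_{t\in\mathbb R}$ is a fractional Brownian motion with Hurst index $H\in(0,1)$. It is a continuous centered Gaussian process with $X_0=0$ and $\EE(X_t-X_s)^2=|t-s|^{2H}$. It is self-similar, and its increments are stationary and ergodic. Almost surely it is unbounded below in both directions, and distinct local minima have distinct values.

\subsection{The level set tree}
An \emph{excursion} is a connected component of a set $\{t:X_t>h\}$, and $h$ is its \emph{base}. Excursions are bounded open intervals, and any two are nested or disjoint. Ordered by inclusion, they form the \emph{level set tree}. Each local minimum $z$ is a \emph{branch point}. Its two \emph{subtrees} are the excursions with base $X_z$ adjacent to $z$.

Two compact intervals are \emph{separated} if, somewhere between them, $X$ is smaller than its minimum on their union. Equivalently, they lie in disjoint excursions. The minimizer of $X$ over the convex hull of a separated pair is a branch point whose subtrees contain the two intervals.

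\subsection{Sampled and trimmed trees}
Branch points are dense, so a resolution must be chosen before branches can be counted. We consider two choices.
\begin{itemize}
\item The \emph{sampled tree} is the level set tree of the time series $(X_k)_{k\in\ZZ}$, as in \cite{ZK}. Its branch points, subtrees and separated pairs are defined as above, using integer times only.
\item The \emph{trimmed tree} with threshold $u>0$ consists of the excursions longer than $u$.
\end{itemize}

\section{Self-similar trees}\label{ss}

\subsection{Horton--Strahler ordering}
In a finite binary tree the leaves have order $1$. A vertex whose children have orders $i$ and $j$ has order $\max(i,j)$ if $i\ne j$, and order $i+1$ if $i=j$. A \emph{branch} is a maximal connected set of vertices of one order.

For a bounded interval $I$, let $\ord^\#(I)$ and $\ord_u(I)$ be the orders of the sampled and trimmed trees of $X$ restricted to $I$. Explicitly, $\ord^\#(I)\ge1$ if $I$ contains an integer, and $\ord_u(I)\ge1$ if $|I|>u$. In both cases, $I$ has order at least $k+1$ exactly when it contains two intervals of order at least $k$ that are separated in the corresponding sense.

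We write $\ord$ for either ordering. The number $\ord(I)$ is increasing in $I$ and is determined by the increments of $X$ on $I$. A point cuts at most one of two disjoint intervals, so for adjacent intervals
\begin{equation}\label{split}
\ord(I\cup J)\le\max(\ord I,\ord J)+1.
\end{equation}
The trimmed ordering satisfies the following \emph{pruning rule}:
\begin{equation}\label{rule}
\begin{gathered}
\text{an excursion has order at least $k+1$ if and only if}\\
\text{it contains two disjoint excursions of order at least $k$.}
\end{gathered}
\end{equation}
The sampled ordering satisfies it asymptotically (Lemma~\ref{Lsamp}).

\subsection{Horton ratios and Tokunaga indices}
Consider the sampled or trimmed tree of $X$ on $[0,N]$. Let $N_r$ be the number of branches of order $r$. For $i<j$, let $N_{ij}$ be the number of branch points whose subtrees have orders $i$ and $j$. For $i\le j$, let $Q_{ij}$ be the number of branch points with one subtree of order at least $i$ and the other of order at least $j$. Then $N_r=Q_{rr}+1$ whenever $N_r>0$, and
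\begin{equation}\label{incl}
N_{ij}=Q_{ij}-Q_{(i+1)j}-Q_{i(j+1)}+Q_{(i+1)(j+1)}.
\end{equation}
By the ergodic theorem, $Q_{ij}/N$ converges almost surely to the expected number $\mu_{ij}<\infty$ of such branch points per unit time in the tree on the whole line. The endpoints do not contribute because subtrees are bounded.

Put $\rho_r=\mu_{rr}$, and call $\ell_r=1/\rho_r$ the \emph{scale} of order $r$. Lemma~\ref{Lsize} shows that $\rho_r>0$. Hence the Horton ratios and Tokunaga indices
\[
\eta_r=\lim_{N\to\infty}\frac{N_r}{N_{r+1}},\qquad T_{ij}=\lim_{N\to\infty}\frac{N_{ij}}{N_j}
\]
exist almost surely and are not random. We write $\lambda_r$ for the scales of $\ord_1$. By self-similarity, $\ord_u$ has the scales $u\lambda_r$.

\section{Main results}\label{main}

\begin{thm}[Horton law and self-similar side branching]\label{T1}
For every $H\in(0,1)$ there are constants $R=R(H)\in(2,\infty)$ and $T_k=T_k(H)\in[0,\infty)$ such that, for the sampled tree and for every trimmed tree,
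\[
\lim_{r\to\infty}\eta_r=R,\qquad \lim_{i\to\infty}T_{i(i+k)}=T_k\quad(k\ge1).
\]
\end{thm}

For $H=1/2$ the main theorem of \cite{ZK} identifies these constants as $R=4$ and $T_k=2^{k-1}$. The next result shows that the constants belong to the infinite tree itself. For an excursion $e$ put
\[
\sigma_k(e)=\lambda_k\sup\{u>0:\ord_u(e)\ge k\}.
\]

\begin{thm}[Intrinsic ordering]\label{T2}
As $k\to\infty$, $\sigma_k$ converges in probability, uniformly over the excursions in any bounded interval, to a positive finite function $\sigma$. It has the following properties.
\begin{itemize}
\item[(a)] $\sigma(e)=R\,\sup\min(\sigma(e'),\sigma(e''))$, where the supremum is over pairs of disjoint excursions in $e$. Replacing $X_t$ by $s^HX_{t/s}$ multiplies $\sigma$ by $s$.
\item[(b)] The ordering $\ord_\infty(e)=\max\{k\in\ZZ:\sigma(e)>R^k\}$ satisfies \eqref{rule} for all $k\in\ZZ$. For this ordering, $\rho_r=R^{-r}$ and $T_{i(i+k)}=T_k$ for all $r,i\in\ZZ$ and $k\ge1$.
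\item[(c)] Let $\ord$ be the sampled or a trimmed ordering, and let $\theta,L>1$. With probability tending to one as $k\to\infty$, every excursion $e\subset[0,L\ell_k]$ satisfies
\[
\sigma(e)>\theta\ell_k\ \Longrightarrow\ \ord(e)\ge k\ \Longrightarrow\ \sigma(e)>\ell_k/\theta.
\]
\end{itemize}
\end{thm}

\begin{thm}[Growth of side branching]\label{T3}
For every $H\in(0,1)$,
\[
\lim_{k\to\infty}(T_1+\dots+T_k)^{1/k}=\limsup_{k\to\infty}T_k^{1/k}=R^H,
\qquad \frac2R+\sum_{k\ge1}\frac{T_k}{R^k}=1.
\]
\end{thm}

\begin{cor}\label{C1}
If $H\ne1/2$, then $T_k\ne(2H+1)^{k-1}$ for some $k$. Thus \eqref{conj} fails for the intrinsic ordering, and it fails for the sampled and trimmed trees even in the limit of high orders. Moreover, the equalities $\limsup T_k^{1/k}=2H+1$ and $R=2+H+\sqrt{H^2+2}$ cannot both hold.
\end{cor}

\section{Terminology and proofs}\label{proofs}

Sections~\ref{sG}--\ref{sside} estimate the size of a subtree of given order and count side branches. Section~\ref{scomp} shows that two orderings differ by a bounded amount at high orders. Sections~\ref{sgraft} and~\ref{simp} show that the difference vanishes. Positive constants $C,c,\gamma$ depend only on $H$ unless stated otherwise, and may change from line to line. We take $\gamma\le1$.

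\subsection{Gaussian estimates}\label{sG}

\begin{lem}\label{Ldec}
Let $F_a\ge0$ be determined by the increments of $X$ on an interval $I_a$. Then $\EE\prod_aF_a\le\prod_a(\EE F_a^q)^{1/q}$ holds
\begin{itemize}
\item[(a)] with a constant $q\in(1,2)$, for two intervals with disjoint interiors;
\item[(b)] with $q=Cn^H$, for $n$ intervals of equal length whose gaps are at least that long;
\item[(c)] with $q=C$, for any number of intervals $x+[s_a,t_a]$ with $0<s_a<t_a\le s_{a+1}/2$, or for their reflections about $x$.
\end{itemize}
\end{lem}

\begin{proof}
By \cite[Theorem~1(i)]{CDP} and approximation, the inequality holds provided that ${\sf Var}\sum\xi_a\le q\sum{\sf Var}\,\xi_a$ whenever each $\xi_a$ is a linear combination of increments on $I_a$. The Gaussian space of the increments is the homogeneous Sobolev space of order $1/2-H$, on which multiplication by the indicator of a half-line is bounded \cite[Corollary~1, Lemma~1(i)]{NS}. So the maximal correlation between past and future is less than one, which gives (a).

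The maximal correlation between $(-\infty,0]$ and $[d,d+1]$ is at most $Cd^{H-1}$ for $d\ge1$. Indeed, for test functions $\phi,\psi$ on these intervals, the covariance of $\xi=\int\phi\,dX$ and $\zeta=\int\psi\,dX$ equals $\int\psi w$, where
\[
w(y)=H(2H-1)\int\phi(x)(y-x)^{2H-2}\,dx .
\]
By \cite[Lemma~2(ii)]{NS}, $|w|+|w'|\le Cd^{H-1}\|\xi\|_2$ on $[d,d+1]$. By \cite[Lemma~1(iv)]{NS}, $|\int\psi w|\le C\|\zeta\|_2\max(|w|+|w'|)$.

By scaling and time reversal, the correlation between $I_a$ and $I_{a+r}$ is at most $Cr^{H-1}$ in case (b), and at most $C2^{-(1-H)r}$ in case (c). Summing over $r$ gives the result.
\end{proof}

The Cameron--Martin norm of $X$ is given by $\|g\|^2=c\int|\hat g(\xi)|^2|\xi|^{1+2H}d\xi$. It is finite for continuous piecewise linear functions of compact support, and it is invariant under $g\mapsto s^Hg((\cdot-x)/s)$. Let $W(g)$ be the associated Gaussian variable, of variance $\|g\|^2$. For a set $E$ of paths modulo constants, the Cameron--Martin formula and the Cauchy--Schwarz inequality give
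\begin{align}
\PP(X-g\in E)&=\EE\bigl[\mathbf 1_E(X)\exp(-W(g)-\|g\|^2/2)\bigr],\label{CM}\\
\PP(X+g\in E)&\le\PP(X\in E)^{1/2}\exp(\|g\|^2/2).\label{CM2}
\end{align}

\subsection{Order and length}

\begin{lem}\label{Lsize}
For the sampled and trimmed orderings and $k\ge2$, the scales are finite and $2\ell_k\le\ell_{k+1}\le C_0\ell_k$, with $C_0=C_0(H)$. Let $s,t\ge1$, and let $J$ be an interval with $|J|\le s\ell_k$. Outside an event of probability $Cs\exp(-ct^\gamma)$, every interval $I\subset J$ satisfies
\[
|I|\ge t\ell_k\Rightarrow\ord(I)\ge k,\qquad |I|\le\ell_k/t\Rightarrow\ord(I)<k.
\]
The number of branch points in an interval of length $\ell_k$ whose two subtrees have order at least $k$ has all moments bounded uniformly in $k$.
\end{lem}

\begin{proof}
Take $u=1$ in the trimmed case. In both cases an interval of length at most $1$ has order at most $1$. In Steps 1--3, the arguments of $p_k$ are powers of two. Put $p_k(t)=\PP(\ord[0,t]\ge k)$, and let $L_k\ge1$ be the least power of two with $p_k(L_k)\ge1/2$. Then $L_1\le2$.

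\emph{Step 1.} Lemma~\ref{Ldec}(b), applied to every second block, gives $1-p_k(2nt)\le(1-p_k(t))^{cn^{1-H}}$ for $n,t\ge1$. If $L_k<\infty$, it follows that
\begin{equation}\label{low}
1-p_k(tL_k)\le C\exp(-ct^{1-H}),\qquad p_k(t)\le C(t/L_k)^{1-H}\quad(k\ge2).
\end{equation}

\emph{Step 2.} There is $\eps>0$ such that, with probability at least $3/4$, the interval $[0,t]$ contains three intervals of length $\eps t$, with $X$ lower everywhere on the middle one than anywhere on the outer two. Take $t=CL_k$ with $C$ large. By \eqref{low}, with probability at least $3/4$ all subintervals of length $\eps t$ have order at least $k$. So with probability at least $1/2$ there is a separated pair of order at least $k$ in $[0,t]$. Hence $L_{k+1}\le CL_k$ and $\rho_k\ge c/L_k$.

\emph{Step 3.} Let $k\ge2$ and $s\le t$. If $\ord[0,t]\ge k+2$, then $[0,t]$ contains four disjoint intervals of order at least $k$. Either the second of them lies between consecutive multiples of $s$, or it contains a multiple of $s$. In the latter case there is order at least $k$ on both sides of that multiple. With $\alpha=1/q-1/2>0$, Lemma~\ref{Ldec}(a) gives
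\[
p_{k+2}(t)\le(t/s)\bigl(p_k(s)+p_k(t)^{1+2\alpha}\bigr).
\]
Put $A_k(t)=\sup_{s\le t}p_k(s)/s^2$, which is finite. Choosing $s/t\in(\frac12p_k(t)^\alpha,\,p_k(t)^\alpha]$ and using that $p_k$ is increasing, we obtain
\begin{equation}\label{rec}
A_{k+2}(t)\le3A_k(t)\,p_k(t)^\alpha .
\end{equation}
By \eqref{low} and Step 2, there is $\delta>0$ with $3p_k(\delta L_k)^\alpha\le(L_k/L_{k+2})^2$ for all $k\ge2$. Treating $s\le\delta L_k$ and $s>\delta L_k$ separately gives
\[
L_{k+2}^2A_{k+2}(\infty)\le\max\bigl(L_k^2A_k(\infty),C\bigr).
\]
Hence $A_k(\infty)\le C/L_k^2$.

Now let $t=\delta L_k$, with a smaller $\delta$ if necessary, and put $y_r=t^2A_{k+2r}(t)\ge p_{k+2r}(t)$. Then $y_0\le C\delta^2$, and $y_{r+1}\le3y_r^{1+\alpha}$ by \eqref{rec}. Therefore $p_{k+2r}(\delta L_k)\le\exp(-(1+\alpha)^r)$. Apply this with $k-2r$ in place of $k$ and $r=\lfloor c\log t\rfloor$, for large $t$. By Step 2 we get
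\begin{equation}\label{up}
p_k(L_k/t)\le C\exp(-ct^\gamma).
\end{equation}
If $k-2r<2$, then $L_k/t\le1$ and the left side is zero.

\emph{Step 4.} Estimates \eqref{low}, \eqref{up} and a union bound over blocks prove the assertion about $J$, with $L_k$ in place of $\ell_k$. Between two branch points lies a subtree of the higher one. So an interval of length $L_k$ contains at most $1+t$ branch points with both orders at least $k$, outside an event of probability $C\exp(-ct^\gamma)$. This gives the moment bounds and $\rho_k\le C/L_k$. Thus $\ell_k$ and $L_k$ are comparable. Finally, $\ell_{k+1}\ge2\ell_k$ because $N_{k+1}\le N_k/2$.
\end{proof}

The next lemma lets us regard $\ord^\#$ as an ordering of the excursions of the continuous path.

\begin{lem}\label{Lsamp}
Let $\ord=\ord^\#$, let $L,\eps>0$, and let $J=[-L\ell_k,L\ell_k]$. With probability tending to one as $k\to\infty$, the following hold.
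\begin{itemize}
\item[(a)] The rule \eqref{rule} holds for all excursions in $J$, at $k$ and at all higher orders.
\item[(b)] Let $k\le i\le j$. Consider a branch point of the sampled series whose subtrees lie in $J$ and have orders at least $i$ and $j$. Within distance $\eps\ell_k$ there is a branch point of $X$ whose subtrees have orders at least $i$ and $j$, and this assignment is injective. The same is true with the two kinds of branch points exchanged.
\end{itemize}
\end{lem}

\begin{proof}
Rescale so that $\ell_k=1$. The sampling mesh $h$ then tends to zero. Let $w$ be the largest oscillation of $X$ over an interval of length $h$ in a neighborhood of $J$. By Lemma~\ref{Lsize}, after decreasing $\eps$ and discarding an event of arbitrarily small probability, all intervals in $J$ of order at least $k-1$ are longer than $2\eps$.

Call $z\in J$ a \emph{near-minimum} if $X_z\le\min_{[z-\eps,z+\eps]}X+w$. Almost surely, for small $h$, near-minima at distance at least $\eps$ have values that differ by more than $2w$. Otherwise compactness would give two local minima with the same value.

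An interval of order at least $i\ge k$ contains a \emph{core}, by which we mean the hull of two intervals of order at least $i-1$ that are separated in the sampled sense. The sampled minimizer of a core is a near-minimum at distance more than $2\eps$ from its ends.

Suppose that two cores are separated in either sense. The corresponding minimizer of their hull lies between them and is a near-minimum. Its value is therefore below the sampled minima of both cores by more than $2w$. So the cores are separated in both senses, which proves (a). The sampled and the continuous minimizers of the hull have values within $w$ of each other, so they are within distance $\eps$. Distinct branch points with both orders at least $k$ are more than $2\eps$ apart. Taking a core in each subtree proves (b).
\end{proof}

\subsection{Side branching}\label{sside}

\begin{lem}\label{Lside}
For the trimmed ordering,
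\[
\mu_{ij}/\rho_i=(\lambda_j/\lambda_i)^{H-1+o(1)}\quad\text{as }j-i\to\infty,
\]
uniformly in $i\ge2$. Moreover, there is an integer $a_0$ such that
\begin{equation}\label{gt2}
\lambda_{i+a_0}\ge(2^{a_0}+1)\lambda_i\qquad(i\ge2).
\end{equation}
\end{lem}

\begin{proof}
Rescale so that order $i$ has scale $1$. Let $t=\lambda_j/\lambda_i$ and $s=(\log t)^{2/\gamma}$.

\emph{Upper bound.} Outside an event of probability $o(1/t)$, the oscillation of $X$ on $[0,1]$ is at most $s$, and all intervals in $[-t,t]$ of order at least $j$ are longer than $t/s$. A branch point in $[0,1]$ with a subtree of order at least $j$ then forces $X\ge X_1-s$ on $[1,t/s]$, or the reflected event. Molchan's theorem \cite{Mol} states that $\PP(\max_{[0,y]}X\le1)=y^{H-1+o(1)}$ as $y\to\infty$. By scaling, a branch point of the required kind exists in $[0,1]$ with probability at most $t^{H-1+o(1)}$. The number of such points has bounded moments of every order, so H\"older's inequality gives the upper bound.

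\emph{Lower bound.} Let $y=At$, with $A$ a large constant, and cut $[0,y]$ into blocks of length about $s$. With probability at least $c$, all of the following hold:
\begin{itemize}
\item $\min_{[y,2y]}X>X_0+y^H$;
\item $\ord[y,2y]\ge j$;
\item each block has order at least $i+1$ and oscillation at most $s^2$.
\end{itemize}
Indeed, the first event has a positive probability independent of $y$, and the others have probability close to one.

Let $F$ be the set of $z\in[0,y]$ with $X>X_z$ on $(z,2y]$. The values of $X$ on $F$ cover $[X_0,X_0+y^H]$. So $F$ contains at least $y^H/(2s^2)$ points $z_1<z_2<\cdots$ with a whole block between any two consecutive ones. The block between $z_r$ and $z_{r+1}$ contains a separated pair of order at least $i$. The left member of this pair is separated from $[y,2y]$, and the minimizer of their hull lies in $(z_r,z_{r+1}]$. It is a branch point with subtrees of orders at least $i$ and $j$. Hence $y\mu_{ij}\ge t^{H-o(1)}$.

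In particular, $\mu_{ij}\ge2\rho_j$ when $j-i=a_0$ is large. In a finite tree, each of the $N_j$ minimal subtrees of order $j$ contains at least $2^{j-i}$ branches of order $i$. Each of the $Q_{ij}-Q_{jj}$ branch points that joins an order in $[i,j)$ to an order at least $j$ contributes a further one. So $\rho_i\ge2^{j-i}\rho_j+\mu_{ij}-\rho_j$, which gives \eqref{gt2}.
\end{proof}

\subsection{Comparing two orderings}\label{scomp}

Let $\ord$ be $\ord^\#$ or $\ord_1$, with scales $\ell_k$. Fix sequences $k_n,k_n'\to\infty$ and a free ultrafilter on the indices $n$. Limits in $n$ are taken along this ultrafilter. A statement about finitely many orders is understood to hold for all $n$ in some set of the ultrafilter. The index $n$ is suppressed.

By self-similarity we may measure time in units of $\ell_{k_n}$. In these units, put
\[
\beta=\ord-k_n,\qquad \omega_u=\ord_{u/\lambda_{k'_n}}-k'_n .
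\]
We call the values $j\in\ZZ$ of these shifted orderings \emph{levels}. Level $j$ has scale $b_j=\ell_{k_n+j}/\ell_{k_n}$ for $\beta$, and scale $ud_j$ for $\omega_u$, where $d_j=\lambda_{k'_n+j}/\lambda_{k'_n}$. Thus $b_0=d_0=1$. By Lemma~\ref{Lsamp}, the pruning rule holds for $\beta$ with limiting probability one, in any bounded interval and at any finite set of levels.

Let $f,f'$ be two of these orderings. An excursion $e$ is an \emph{$(f,f')$-discrepancy of level $j$} if $f(e)\ge j>f'(e)$. We write $f\preceq_jf'$ if, for every bounded interval, the probability that it contains such an excursion has limit zero.

\begin{lem}\label{Lelem}
\begin{itemize}
\item[(a)] If $f\preceq_jf'$, then $f\preceq_{j+1}f'$.
\item[(b)] If $f\preceq_if'$, then $\lim\mu_{ij}(f)\le\lim\mu_{ij}(f')$ for all $j\ge i$.
\item[(c)] Let $u<u'$. An interval $I$ contains an $(\omega_u,\omega_{u'})$-discrepancy of level $j$ with probability at most $|I|(1/u-1/u')/d_{j-1}$.
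\item[(d)] There is $L=L(u,u')$ such that $[-Ld_j,Ld_j]$ contains such a discrepancy with probability at least $1/L$, for every $j$.
\end{itemize}
\end{lem}

\begin{proof}
A discrepancy of level $j+1$ contains two disjoint excursions with $f\ge j$. At least one of them has $f'<j$. This proves (a).

The numbers of branch points in $[0,1]$ counted by $\mu_{ij}$ are bounded in $L^2$. The probability that one of them has a subtree leaving $[-L,L]$ tends to zero as $L\to\infty$, since $X$ is unbounded below. Together with (a) and Lemma~\ref{Lsamp}(b), this proves (b).

Consider the branch points whose two subtrees have $\omega_u\ge j$, but do not both have $\omega_{u'}\ge j$. They have density $(1/u-1/u')/d_j$. Every discrepancy of level $j+1$ contains one, which proves (c). Their number in $[0,d_j]$ has a fixed positive mean and a bounded second moment, and each has a discrepancy of level $j$ as a subtree. This proves (d).
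\end{proof}

We now show that the path is typical at most levels around any given point. Put $M=1+\log(2C_0)$. Let $f$ have scales $s_j$. Call level $j$ \emph{$K$-regular at $x$} for $f$ if
\[
f[x-s_j/K,\,x+s_j/K]<j\le\min\bigl(f[x-Ks_j,\,x],\ f[x,\,x+Ks_j]\bigr).
\]
Define the \emph{annulus} $\mathcal A_j(x,K)=\{t:d_j/K\le|t-x|\le Kd_j\}$.

\begin{lem}\label{Lreg}
Fix a point $x$ and a block of $m$ consecutive levels. Each of the following holds with probability at least $1-\exp(-Mm)$ when $m$ is large.
\begin{itemize}
\item[(a)] For a given $K\ge K_0(H)$, at most $m(\log K)^{-3/2}$ levels of the block are not $K$-regular at $x$.
\item[(b)] Given $K$ and $\eps$, let $p=p(K,\eps)>0$ be small enough. For each $j$ and each of the two components of $\mathcal A_j(x,K)$, take an event of probability at most $p$ that is determined by the increments on that component. Then at most $\eps m$ of these events occur.
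\end{itemize}
\end{lem}

\begin{proof}
(b) Consider one side of $x$. Levels that differ by at least $r=\lceil2\log_2K\rceil+1$ give intervals as in Lemma~\ref{Ldec}(c). If $\eps m/2$ events occur, then $\eps m/(2r)$ of them have indices in one residue class modulo $r$. This has probability at most $2^mp^{\eps m/(2rq)}$.

(a) Consider the right side of $x$, and put
\[
D_j=f[x,x+s_j]-j,\qquad \xi_j=\bigl|f[x+s_{j-2},x+s_j]-j\bigr| .
\]
By Lemma~\ref{Lsize}, both $|D_j|$ and $\xi_j$ exceed $y$ with probability at most $C\exp(-c2^{\gamma y})$. By monotonicity and \eqref{split},
\[
-\xi_j\le D_j\le\max(D_{j-2}-1,\ \xi_j+1).
\]
The first two values of $|D_j|$ are at most $\sqrt m$, outside an event of probability much smaller than $\exp(-Mm)$. Iterating the inequality then shows that, for an integer $k\ge2$,
\[
\#\{j:|D_j|>k\}\le2\sqrt m+2+2Z,\qquad Z=\sum_j(\xi_j+1-k)_+ .
\]
Split the levels into residue classes modulo $3$. H\"older's inequality and Lemma~\ref{Ldec}(c) give $\EE\exp(k^3Z)\le2^m$ for large $k$. Hence $\PP(Z>m/k^2)\le2^m\exp(-km)$. The left side of $x$ is treated in the same way.

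Take $k=\lfloor\log K/(2\log C_0)\rfloor$. If $|D_{j-2k}|\le k$ and $|D_{j+2k}|\le k$ on both sides, then $j$ is $K$-regular, by \eqref{split}. So at most $Cm/k^2+O(\sqrt m+k)$ levels are not $K$-regular.
\end{proof}

\paragraph{Chains.}
Fix a bounded interval $I$, a level $j_0$ and a large $m$. Suppose that $I$ contains an $(f,f')$-discrepancy $e_{j_0}$ of level $j_0$. Repeating the proof of Lemma~\ref{Lelem}(a) gives a \emph{chain}
\[
e_{j_0-m}\subset\dots\subset e_{j_0},\qquad f(e_j)\ge j>f'(e_j).
\]
Each $e_{j+1}$ also contains an excursion disjoint from $e_j$ with $f\ge j$, which we call the \emph{partner} of $e_j$.

Call the multiples of $\exp(-\sqrt m)\,s_{j_0-m}$ in $I$ \emph{grid points}, where $s_j$ are the scales of $f$. By Lemma~\ref{Lsize}, outside an event of probability $\exp(-m)$, the excursion $e_{j_0-m}$ contains a grid point. There are at most $(2C_0)^m$ grid points for large $m$. So each application of Lemma~\ref{Lreg} holds at all of them simultaneously, outside an event of probability $\exp(-m)$.

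\begin{lem}\label{Lbdd}
There is $\bar u=\bar u(H)$ such that $\omega_{\bar u}\preceq_j\beta\preceq_j\omega_{1/\bar u}$ for all $j$.
\end{lem}

\begin{proof}
Fix $K\ge K_0$ with $(\log K)^{-3/2}<1/8$, and fix $j_0\le0$. Let $f,f'$ have scales $s_j,s'_j$, and consider a chain with a grid point $x\in e_{j_0-m}$. If $j$ is $K$-regular at $x$ for both orderings, then $s_j/K\le|e_j|\le2Ks'_j$. This applies to three quarters of the levels in $[j_0-m,j_0)$. We conclude that $f\preceq_{j_0}f'$ provided that, for arbitrarily large $m$, at least half of these levels satisfy $\lim s_j/s_j'>2K^2$.

Let $r_m$ be a median of the numbers $\lim b_j/d_j$ over this block. If $r_m>4K^2$ for arbitrarily large $m$, then $\beta\preceq_{j_0}\omega_2$. By Lemma~\ref{Lelem}(a,b) at level $0$, this gives $1\le1/2$, a contradiction. Symmetrically, $r_m\ge1/(4K^2)$ for large $m$. The criterion above now gives the claim at level $j_0$ with $\bar u=9K^4$. Lemma~\ref{Lelem}(a) extends it to all levels.
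\end{proof}

By Lemma~\ref{Lelem}(b), $1/\bar u\le\lim b_j/d_j\le\bar u$ for all $j$. Thus every ordering used below has scales within a constant factor of $d_j$.

\subsection{Grafting}\label{sgraft}

For $u\in[1/\bar u,\bar u]$ and $\theta\in(1,2)$, put
\[
\omega=\omega_{u\theta},\qquad\omega^+=\omega_{u/\theta},
\]
so that $\omega\le\omega^+$. The \emph{type} of an excursion is the triple $(\omega,\omega^+,\beta)$. For a set $\cG$ of functions, write $\cG_j(x)=\{d_j^H\phi((\cdot-x)/d_j):\phi\in\cG\}$.

The next lemma shows that a type which occurs at small scales can be imposed on a large excursion by adding a function from a fixed finite list.

\begin{lem}\label{Lgraft}
Given $L,K$ and $p>0$, there are an integer $a\ge1$ and a finite set $\cG$ of nonnegative, compactly supported, continuous piecewise linear functions with the following property, for all $u,\theta,j,x$.

Let $v\in\ZZ^3$ have entries within $L$ of $j-a$. Suppose that $[-Ld_{j-a},Ld_{j-a}]$ contains an excursion of type $v$ with limiting probability at least $1/L$. Let $J$ be a component of $\mathcal A_j(x,K)$. Then, with probability at least $1-p$, for every excursion $S\subset J$ with $\omega^+(S)\ge j$ there is $g\in\cG_j(x)$, vanishing outside $S$, such that $S$ has type $v+(a,a,a)$ for the path $X+g$.
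\end{lem}

\begin{proof}
Rescale so that $d_j=1$ and $x=0$. By Lemma~\ref{Lsize} there is $s>0$ such that, with probability at least $1-p/4$, all the excursions $S$ in question are longer than $s$.

Cut $J$ into blocks of length $\Delta=2^{-a-3}s$. By \eqref{gt2}, the ratio $\Delta/d_{j-a}$ grows exponentially in $a$. By Lemma~\ref{Ldec}(b), we can therefore fix $a$ so that, with probability at least $1-p/4$, every block contains an excursion of type $v$. Each $S$ then contains such excursions $V_1<\dots<V_{2^a}$, at distance at least $\Delta$ from each other and from the ends of $S$.

Let $\kappa\ll\Delta$, and put $\Lambda=\kappa^{H-1}\log(1/\kappa)$. Define a piecewise linear function $\phi$ with breakpoints in $\kappa\ZZ$ as follows.
\begin{itemize}
\item It vanishes outside the largest interval with endpoints in $\kappa\ZZ$ that lies in the closure of $S$.
\item It equals $a+1$ on the smallest such interval containing $V_r$, for each $r$.
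\item It is linear on the two outer gaps.
\item On the gap between $V_r$ and $V_{r+1}$ it is V-shaped, with minimum $a-z(r)$ at a point of $\kappa\ZZ$ nearest to the middle. Here $2^{z(r)}$ is the largest power of two dividing $r$.
\end{itemize}
Put $g=K\Lambda\phi$. On the gaps, $\Lambda\le|g'|\le C'\Lambda$, where $C'$ does not depend on $\kappa$. Let $\cG$ consist of all functions that can arise in this way. Their number is polynomial in $1/\kappa$.

For small $\kappa$, the following hold together with probability at least $1-p/4$.
\begin{itemize}
\item[(i)] The oscillation of $X$ is less than $K\Lambda/2$ on $J$, and less than $\kappa\Lambda$ on every subinterval of length $2\kappa$.
\item[(ii)] For every $g\in\cG$ and the path $X+g$, every interval in $J$ of length at most $4\kappa$ has all three orders less than $j-a-L$.
\end{itemize}
Statement (i) follows from Gaussian tail bounds. For (ii), note that on an interval of length $5\kappa$ the function $g$ agrees, up to an additive constant, with a function of norm $O(\log(1/\kappa))$. By \eqref{CM2} and Lemma~\ref{Lsize}, that interval has too high an order with probability at most $C\exp(-c\kappa^{-\gamma}+C\log^2(1/\kappa))$, with constants independent of $\kappa$. This absorbs the polynomial number of choices.

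Fix such a $\kappa$. By \eqref{CM2}, the pruning rule holds in $J$ at the relevant levels for all the paths $X+g$, with limiting probability one.

Since $g\ge0$ vanishes outside $S$, the interval $S$ is still an excursion of $X+g$. Since $g$ is constant on each $V_r$, these remain excursions of type $v$. By (i), the two halves of each dyadic group of the $V_r$ are separated by the minimum of $g$ between them. Thus the $V_r$ span a complete binary tree of depth $a$ in $S$. So each order of $S$ is at least the corresponding entry of $v$ plus $a$.

For the reverse inequality, let $(t_1,t_2)\subset S$ be an excursion of $X+g$ disjoint from all the $V_r$. Suppose that it is longer than $4\kappa$. Then either $g$ decreases by at least $\kappa\Lambda$ over $[t_1,t_1+2\kappa]$, or it increases by at least $\kappa\Lambda$ over $[t_2-2\kappa,t_2]$. By (i), both are impossible for an excursion. So (ii) applies to $(t_1,t_2)$.

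Let $w$ be an entry of $v$. If the corresponding order of $S$ exceeded $w+a$, then $S$ would contain $2^{a+1}$ disjoint excursions of order at least $w$. Each would meet some $V_r$, by the previous paragraph. Two of them would meet the same $V_r$, and hence lie in it. Then $V_r$ would have order at least $w+1$, a contradiction.
\end{proof}

\subsection{Pruning removes the discrepancies}\label{simp}

Call level $i$ \emph{$L$-rich of kind I} if, for some $i'\in[i-L,i)$, the interval $[-Ld_i,Ld_i]$ contains an excursion of type $(i,i,i')$ with limiting probability at least $1/L$. Define \emph{kind II} in the same way, with $i'\in(i,i+L]$.

\begin{prop}\label{Pimp}
For every $L$ there is $\theta_0>1$ such that the following hold for all $\theta\in(1,\theta_0]$, $u\in[1/\bar u,\bar u]$ and $j_0\in\ZZ$.
\begin{itemize}
\item[I.] Suppose that $\beta\preceq_j\omega^+$ for all $j$. Suppose also that, for arbitrarily large $m$, at least $m/L$ levels in $[j_0-m,j_0)$ are $L$-rich of kind I. Then $\beta\preceq_{j_0}\omega$.
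\item[II.] Suppose that $\omega\preceq_j\beta$ for all $j$, and that the same richness condition holds with kind II. Then $\omega^+\preceq_{j_0}\beta$.
\end{itemize}
\end{prop}

\begin{proof}
Let $(f,f')=(\beta,\omega)$ in case I, and $(f,f')=(\omega^+,\beta)$ in case II. Fix a bounded interval $I$ and a large $m$ as in the hypothesis. All levels below belong to the block $[j_0-m,j_0)$, apart from $j_0$ itself.

Let $\Omega$ be the event that $I$ contains an $(f,f')$-discrepancy of level $j_0$, with the following exceptional events removed:
\begin{itemize}
\item those arising in the construction of chains;
\item the failure in $I$ of the assumed comparison at one of these levels;
\item the failure, at some grid point, of \eqref{Wb} or of one of the finitely many applications of Lemma~\ref{Lreg} below.
\end{itemize}
The removed events have limiting probability $O(\exp(-m))$. It suffices to show that $\PP(\Omega)$ is exponentially small in $m$. We do this by constructing exponentially many modified paths from each path in $\Omega$.

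On $\Omega$, take a chain $(e_j)$ and a grid point $x\in e_{j_0-m}$. In both cases
\begin{equation}\label{tie}
\omega^+(e_j)\ge j>\omega(e_j).
\end{equation}
A \emph{side excursion} is a maximal excursion not containing $x$. Side excursions are pairwise disjoint, and each lies either inside or outside any given $e_j$. We say that one is \emph{of level $j$} if it lies in $e_{j+1}\setminus e_j$ and has $\omega^+\ge j$. Let $S_j$ be the side excursion containing the partner of $e_j$. It is of level $j$, and
\begin{equation}\label{orig}
\beta(S_j)\ge j\ \text{ in case I},\qquad \beta(S_j)\le j\ \text{ in case II}.
\end{equation}

\emph{Step 1: location of side excursions.} For each $\eps>0$ there is $K_\eps$ with the following property. If a side excursion $U_j$ of level $j$ is chosen for each $j$ in some set, then all but $\eps m$ of them lie in $\mathcal A_j(x,K_\eps)$.

To see this, choose $K'$ by Lemma~\ref{Lreg}(a) so that at most $\eps m/5$ levels fail to be $K'$-regular at $x$ for $\omega$ or for $\omega^+$. Discard $j$ if $j$ or $j+1$ is such a level. For the remaining $j$, \eqref{tie} shows that $U_j\subset e_{j+1}$ lies within distance $CK'd_j$ of $x$.

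Let $r=\lceil5/\eps\rceil$. For all but $2\lceil m/r\rceil$ of the remaining $j$, there is a remaining $j'\in[j-r,j)$ with $U_{j'}$ on the same side of $x$ as $U_j$. Then $U_{j'}$ lies between $x$ and $U_j$. By regularity it reaches distance $cd_{j'}/K'$ from $x$. So $U_j$ is at least this far from $x$, and the claim follows.

\emph{Step 2: clean levels.} Let $K$ be large and put $\delta=(\log K)^{-5/4}$. Call level $j$ \emph{clean} if
\begin{itemize}
\item $d_j/K\le|e_j|\le Kd_j$, and
\item every side excursion of level $j$ has $\omega=\omega^+=j$.
\end{itemize}
By \eqref{tie} and Lemma~\ref{Lreg}(a), the first condition fails for at most $\delta m/3$ levels.

A side excursion of level $j$ has $\omega\le j$, since it lies in $e_{j+1}$. If it violates the second condition, it is an $(\omega^+,\omega)$-discrepancy of level $j$ or $j+1$. By Step 1, for all but $\delta m/3$ of the offending levels such an excursion lies in $\mathcal A_j(x,K_{\delta/3})$. By Lemma~\ref{Lelem}(c), the probability that this annulus contains such a discrepancy tends to zero as $\theta\downarrow1$, uniformly in $j$. So Lemma~\ref{Lreg}(b) gives $\theta_0=\theta_0(K)$ such that, for $\theta\le\theta_0$, at most $\delta m$ levels are not clean.

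\emph{Step 3: marked points.} For an arbitrary continuous path, call a grid point \emph{marked} if it lies in a nested sequence of excursions $e_{j_0-m}\subset\dots\subset e_{j_0}\subset I$ that satisfies \eqref{tie} and has at most $\delta m$ levels that are not clean. We claim that, for large $m$, every path has at most $\exp(\delta'm)$ marked points, where $\delta'\to0$ as $K\to\infty$.

Fix one such sequence for each marked point. Let $x,x'$ be marked, with sequences $(e_j)$ and $(e'_j)$. We first show that if $j$ is clean for both and $e_{j+1}$ meets $e'_{j+1}$, then $e_j$ meets $e'_j$.

Suppose not, and say $e'_{j+1}\subset e_{j+1}$. Let $V\supset e_j$ and $V'\supset e'_j$ be the disjoint excursions whose base is the minimum of the path between $x$ and $x'$. Then $V'$ is a side excursion of level $j$ for $x$, so $\omega(V')=\omega^+(V')=j$. Hence $e'_{j+1}\not\subset V'$, and so $e'_{j+1}$ contains both $V$ and $V'$. Thus $V$ is a side excursion of level $j$ for $x'$, and $\omega(V)=j$. It follows that $\omega(e_{j+1})\ge j+1$, contrary to \eqref{tie}.

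Now encode a marked point as follows. Record its set of clean levels. For each maximal run of consecutive clean levels, with top level $j$, record a multiple of $d_j/(2K)$ lying in $e_j$.

Two marked points with the same record for a run have intersecting excursions throughout that run. So they are within $2Kd_i$ of each other, where $i$ is the bottom level of the run. If $r$ levels separate this run from the next lower one, the next record has at most $CK^2C_0^{r}$ possible values. The first record has at most $C'KC_0^{\delta m}$ values, where $C'$ depends on $I$ and $j_0$. Given all the records, the point itself has at most $CKC_0^{\delta m}\exp(\sqrt m)$ values. There are at most $\delta m+1$ runs. The number of marked points is therefore at most
\[
\exp\bigl(C\delta(\log K+\log(1/\delta))\,m+o(m)\bigr),
\]
which proves the claim.

\emph{Step 4: levels available for grafting.} Put $\eps=1/(10L)$. Take $K_\eps$ from Step 1, then $p=p(K_\eps,\eps)$ from Lemma~\ref{Lreg}(b), and then $a$ and $\cG$ from Lemma~\ref{Lgraft}. These depend only on $L$ and $H$, as do the constants $A_1,A_2,\dots$ below. In particular they do not depend on $K$ or $\theta$.

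Each $\phi\in\cG$ satisfies $|\hat\phi(\xi)|\le A_1\min(1,\xi^{-2})$. So the Cameron--Martin inner product of $g\in\cG_i(x)$ and $g'\in\cG_j(x)$ is at most $A_22^{-c|i-j|}$ in absolute value. The Gram matrix of all these functions thus has norm at most $A_3$. The exponential moment bound for the squared norm of a Gaussian vector gives
\begin{equation}\label{Wb}
\sum_j\sum_{g\in\cG_j(x)}W(g)^2\le A_4m
\end{equation}
with probability at least $1-\exp(-Mm)$.

Call a clean level $j$ \emph{free} if there is $g_j\in\cG_j(x)$, vanishing outside $S_j$, such that $|W(g_j)|\le(A_4/\eps)^{1/2}$ and such that, for the path $X+g_j$,
\begin{equation}\label{new}
\omega(S_j)=\omega^+(S_j)=j,\qquad
\beta(S_j)<j\ \text{ in case I},\quad \beta(S_j)>j\ \text{ in case II}.
\end{equation}
There are at least $m/L-a$ levels $j$ for which $j-a$ is rich. Of these, we lose at most $\eps m$ in Step 1, at most $\eps m$ through the failure of Lemma~\ref{Lgraft}, and at most $\eps m$ by \eqref{Wb}. At most $\delta m\le\eps m$ are not clean. So on $\Omega$ at least $m/(2L)$ levels are free.

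\emph{Step 5: counting the modified paths.} Let $r\le m/(2L)$ be an integer. Consider triples $\tau=(x,J,(g_j)_{j\in J})$, where $x$ is a grid point, $J$ is a set of $r$ levels, and $g_j\in\cG_j(x)$. Put $g_\tau=\sum_{j\in J}g_j$. Let $\Omega_\tau$ be the set of paths in $\Omega$ that have a chain around $x$ for which each $j\in J$ is free with the function $g_j$. By Step 4,
\[
\sum_\tau\PP(\Omega_\tau)\ge\Bigl(\frac m{2Lr}\Bigr)^r\,\PP(\Omega).
\]
On $\Omega_\tau$, both $|W(g_\tau)|$ and $\|g_\tau\|^2$ are at most $A_5r$. So \eqref{CM} gives
\[
\PP(\Omega_\tau)\le A_6^r\,\PP(X-g_\tau\in\Omega_\tau).
\]

It remains to bound, for a fixed path $Y$, the number of $\tau$ with $Y-g_\tau\in\Omega_\tau$. The function $g_\tau$ is nonnegative and vanishes outside the disjoint excursions $S_j$, $j\in J$. Adding it therefore changes neither the side excursions nor the excursions containing $x$, as intervals. By cleanness and \eqref{new}, it preserves $\omega$ and $\omega^+$ on every side excursion. It also preserves them on every $e_j$. Indeed, induction in \eqref{rule} shows that the order of an excursion containing $S$ depends on the path inside $S$ only through the order of $S$. So $x$ is marked for $Y$, which leaves at most $\exp(\delta'm)$ choices of $x$.

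For each $j$, let $S_j(x)$ be the side excursion of $Y$ that has the highest base among those with $\omega\ge j$. It is determined by $Y$ and $x$. If $j$ is clean, then $S_j$ is the only side excursion in $e_{j+1}$ with $\omega\ge j$, and hence $S_j(x)=S_j$.

Consider the set of levels $j$ for which $\beta(S_j(x))$ satisfies the inequality in \eqref{new}. This set is determined by $Y$ and $x$. It contains $J$, and by \eqref{orig} it contains no other clean level. So there are at most $2^{r+\delta m}$ choices of $J$. Finally, there are at most $|\cG|^r$ choices of the $g_j$.

Combining these bounds gives
\[
\PP(\Omega)\le(A_7r/m)^r\exp\bigl((\delta+\delta')m\bigr),
\]
where we may assume $A_7\ge2L$. Take $r=\lfloor m/(3A_7)\rfloor$. Choose $K$ so large that $\delta+\delta'<1/(6A_7)$, and then choose $\theta_0$ as in Step 2. Then $\PP(\Omega)$ is exponentially small in $m$.
\end{proof}

\begin{prop}\label{Pcomp}
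For every $\theta>1$ and every $j$, we have $\omega_\theta\preceq_j\beta\preceq_j\omega_{1/\theta}$.
\end{prop}

\begin{proof}
Put
\[
u^-=\sup\{u:\beta\preceq_j\omega_u\text{ for all }j\},\qquad
u^+=\inf\{u:\omega_u\preceq_j\beta\text{ for all }j\}.
\]
By Lemmas~\ref{Lelem}(b) and~\ref{Lbdd}, $1/\bar u\le u^-\le1\le u^+\le\bar u$. Suppose that $u^-<u^+$. Fix $u_1,u_2$ with $u^-<u_1<u_2<u^+$, and let $\theta$ be so close to one that $\theta u^-<u_1$ and $u_2<u^+/\theta$.

By Lemma~\ref{Lelem}(d), there is $L_1$ such that, for every $j$, the interval $[-L_1d_j,L_1d_j]$ contains an excursion $e$ with $\omega_{u_1}(e)\ge j>\omega_{u_2}(e)$, with probability at least $1/L_1$. According as $\beta(e)<j$ or $\beta(e)\ge j$, we have
\[
\beta(e)<\omega_{\theta u^-}(e)\qquad\text{or}\qquad\beta(e)>\omega_{u^+/\theta}(e).
\]
By Lemma~\ref{Lsize}, outside an event of probability $1/(4L_1)$, all the orders of $e$ considered here are within a constant $L_2$ of $j$. This constant does not depend on $\theta$. By Lemma~\ref{Lelem}(c), if $\theta$ is close to one, then outside a further event of probability $1/(4L_1)$ we have $\omega_{\theta u^\pm}(e)=\omega_{u^\pm/\theta}(e)$ for both signs.

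By the pigeonhole principle there is $L$, independent of $j$ and $\theta$, such that each level $j$ is within $L_2$ of a level that is $L$-rich, either of kind I for $u=u^-$ or of kind II for $u=u^+$. After increasing $L$, every long block of $m$ levels contains at least $m/L$ rich levels of one kind.

Take $\theta\le\theta_0(L)$. Proposition~\ref{Pimp} shows that, for each $j_0$,
\[
\beta\preceq_{j_0}\omega_{\theta u^-}\qquad\text{or}\qquad\omega_{u^+/\theta}\preceq_{j_0}\beta .
\]
One of these holds for arbitrarily negative $j_0$, and hence for all $j_0$ by Lemma~\ref{Lelem}(a). This contradicts the definition of $u^-$ or of $u^+$. So $u^-=u^+=1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{T1}]
By scaling, $\mu_{ij}(\omega_u)=\mu_{ij}(\omega_1)/u$. Proposition~\ref{Pcomp} and Lemma~\ref{Lelem}(b) therefore give $\lim\mu_{ij}(\beta)=\lim\mu_{ij}(\omega_1)$. The sequences $k_n,k_n'$ and the ultrafilter were arbitrary, and the quantities involved are bounded. So the ordinary limits
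\[
\nu_{ij}=\lim_{k\to\infty}\mu_{(k+i)(k+j)}/\rho_k\qquad(i\le j)
\]
exist and are the same for the sampled and trimmed orderings. In particular $\eta_k=\rho_k/\rho_{k+1}\to R:=1/\nu_{11}$. We have $R\le C_0$ by Lemma~\ref{Lsize}, and $R>2$ by \eqref{gt2}. By \eqref{incl}, $T_{i(i+k)}$ converges to
\[
T_k=R^k\bigl(\nu_{0k}-\nu_{1k}-\nu_{0(k+1)}+\nu_{1(k+1)}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Note that $\sigma_k(e)>v$ if and only if $\ord_{v/\lambda_k}(e)\ge k$. Fix a bounded interval $I$, and let $v>0$ and $\theta>1$. By Proposition~\ref{Pcomp} and scaling, the probability that some $e\subset I$ has $\sigma_k(e)>\theta v$ and $\sigma_{k'}(e)\le v$ tends to zero as $k,k'\to\infty$. By Lemma~\ref{Lsize}, the variables $\sup_{e\subset I}\sigma_k(e)$ are tight in $(0,\infty)$. Using finitely many values of $v$, we see that $(\sigma_k)$ is uniformly Cauchy in probability on the excursions in $I$.

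The limit $\sigma$ is finite and increasing under inclusion. It is positive because, by the same tightness, every rational interval contains an excursion on which it is positive. The rule \eqref{rule} reads
\[
\sigma_{k+1}(e)=\frac{\lambda_{k+1}}{\lambda_k}\,\sup\min\bigl(\sigma_k(e'),\sigma_k(e'')\bigr),
\]
and every $\sigma_k$ has the stated scaling property. Letting $k\to\infty$ proves (a), and hence \eqref{rule} for $\ord_\infty$.

Uniform convergence and $\lambda_{k+1}/\lambda_k\to R$ give $\omega_\theta\preceq_j\ord_\infty\preceq_j\omega_{1/\theta}$ for all $\theta>1$ and all $j$. Combined with Proposition~\ref{Pcomp}, this proves (c). The moment bounds of Lemma~\ref{Lsize} pass to $\ord_\infty$ by Fatou's lemma. So the proof of Lemma~\ref{Lelem}(b) gives $\mu_{ij}(\ord_\infty)=\nu_{ij}$. Since $\nu_{00}=1$ and $\nu_{(i+1)(j+1)}=\nu_{ij}/R$, part (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
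Put $\Sigma_k=T_1+\dots+T_k$ and $\Sigma_0=0$. The branch points with two subtrees of order exactly $j$ correspond to the branches of order $j+1$. Hence, in a finite tree,
\[
Q_{ij}-Q_{i(j+1)}=N_{j+1}+\sum_{i\le l<j}N_{lj}.
\]
In the limit this gives $\nu_{0k}-\nu_{0(k+1)}=R^{-k}(R^{-1}+\Sigma_k)$. By Lemma~\ref{Lside}, $\nu_{0k}=R^{-(1-H)k+o(k)}$, which tends to zero. Therefore
\[
\nu_{0k}=\sum_{j\ge k}R^{-j}(R^{-1}+\Sigma_j).
\]
Taking $k=0$ gives $2/R+\sum_kT_kR^{-k}=1$.

The same formula gives $\Sigma_k\le R^k\nu_{0k}=R^{Hk+o(k)}$. For the lower bound, let $k'=\lfloor(1-\eps)k\rfloor$. For large $k$,
\[
\nu_{0k'}/2\le\nu_{0k'}-\nu_{0k}\le2R^{-k'}(1+\Sigma_k).
\]
Hence $\Sigma_k\ge R^{Hk'-o(k)}$. Letting $\eps\to0$ shows that $\Sigma_k^{1/k}\to R^H$. Since $R^H>1$, it follows that $\limsup T_k^{1/k}=R^H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
If both equalities in the last assertion hold, then Theorem~\ref{T3} gives
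\[
\log\bigl(2+H+\sqrt{H^2+2}\bigr)=\frac{\log(1+2H)}H .
\]
The left side is strictly increasing in $H$, the right side is strictly decreasing, and they agree at $H=1/2$. So $H=1/2$.

If $T_k=(2H+1)^{k-1}$ for all $k$, then the first equality holds. The identity in Theorem~\ref{T3} becomes $2/R+1/(R-2H-1)=1$. Its only solution with $R>2$ is $R=2+H+\sqrt{H^2+2}$, so the second equality holds as well. Again $H=1/2$.
\end{proof}

\section{Discussion}\label{disc}

The results give a Horton law and self-similar side branching for a family of trees with long-range dependence. The argument uses monotonicity of pruning, scale invariance, approximate independence of distant scales, and the possibility of modifying a path locally at bounded cost. It does not require the pruned process to be identified.

Theorem~\ref{T3} also constrains the two-parameter Tokunaga model. If $T_k=ac^{k-1}$ for some $H$, then necessarily
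\[
c=R^H,\qquad a=(R-2)(1-R^{H-1}).
\]
For $H=1/2$ and $R=4$ this gives $(a,c)=(1,2)$, in agreement with \cite{ZK}.

Several questions remain open. We have no formula for $R(H)$ when $H\ne1/2$, and we have not shown that it is monotone in $H$. Tokunaga's geometric law is proved only as an exponential growth rate, and we do not know whether $T_k$ is exactly geometric for any $H\ne1/2$. The strong Horton law $\rho_r=R^{-r}$ holds for the intrinsic ordering. For the sampled and trimmed trees we have proved convergence of the ratios $\rho_r/\rho_{r+1}$, but not of $R^r\rho_r$.

\end{document}
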